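# A short proof of the Farrell–Gogolev theorem on Anosov diffeomorphisms of exotic infranilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrell and Gogolev constructed codimension $k$ Anosov diffeomorphisms on $M\#\Sigma$. In their theorem $M$ is an infranilmanifold with a codimension $k$ Anosov automorphism that commutes with an expanding endomorphism, and $\Sigma$ lies in the Gromoll group $\Gamma^n_{k+1}$. We give a short proof that uses one regluing and an explicit formula for the diffeomorphism. It needs no cone fields or finite covers. It also removes the hypothesis on the expanding endomorphism and applies to every $\Sigma\in\Gamma^n_k\supseteq\Gamma^n_{k+1}$.

## 1. Introduction

Let $\Theta_n=\Gamma_1^n\supseteq\Gamma_2^n\supseteq\cdots$ be the Gromoll filtration of the group of homotopy $n$-spheres, recalled in §2. Farrell and Jones [FJ] constructed codimension one Anosov diffeomorphisms on exotic tori. For arbitrary codimension, the best result I know of is the following, and I know of no proof other than the original one.

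**Theorem (Farrell–Gogolev [FG, Theorem 1.1]).** *Let $M$ be an infranilmanifold of dimension $n\ge7$ with a codimension $k$ Anosov automorphism $L$. Assume that $L$ commutes with an expanding endomorphism of $M$. Then $M\#\Sigma$ admits a codimension $k$ Anosov diffeomorphism for every $\Sigma\in\Gamma^n_{k+1}$.*

We prove the following statement, which contains it.

**Theorem 1.** *Let $M$ be an infranilmanifold of dimension $n\ge7$ with an Anosov automorphism $L$ whose stable or unstable bundle has dimension $k$. Then, for every $\Sigma\in\Gamma^n_k$, the manifold $M\#\Sigma$ admits an Anosov diffeomorphism with $k$-dimensional stable bundle.*

Two ideas are taken from [FG]. The first is to reglue near a fixed point in a way that preserves the unstable foliation. The second is to make up for a bounded loss of hyperbolicity with a long return time. The rest of their argument is replaced as follows.

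1. **The diffeomorphism.** In [FG], three spheres $\Sigma,-\Sigma,\Sigma$ are inserted. The map creates one cancelling pair, transports one sphere, and cancels another pair along a tube. We reglue once, along a cylinder around the local unstable manifold. The map is then $L\circ P$, where $P$ is given by an explicit formula on the shell between this cylinder and its preimage.
2. **The return time.** In [FG], long return times come from a tower of finite covers, and the expanding endomorphism identifies these covers with $M$. We rescale one chart.
3. **Hyperbolicity.** In [FG], the stable bundle requires a cone field, a modification of that cone field, and a second return time. Here one inequality handles both directions.

Both improvements in the statement are strict. There are nilmanifolds with Anosov automorphisms and no expanding maps; Deré and Witdouck [DW] give examples in dimension $12$ and in every dimension $\ge14$. Also, $\Gamma_2^n=\Theta_n$ by Cerf [Ce], so Theorem 1 gives a codimension two Anosov diffeomorphism on $\mathbb T^n\#\Sigma$ for every $\Sigma\in\Theta_n$, $n\ge 7$. The theorem of [FG] gives this for $\Sigma\in\Gamma_3^n$, a subgroup of index two when $n=4j-1\ge15$ [Wa, Theorem 1.4]. None of these results is used in the proof.

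## 2. Definitions and a standard lemma

**Anosov diffeomorphisms.** A diffeomorphism $f$ of a closed Riemannian manifold is *Anosov* if the tangent bundle has a continuous invariant splitting $E^s\oplus E^u$ such that
$$\|Df^j|_{E^s}\|\le C\lambda^j,\qquad \|Df^{-j}|_{E^u}\|\le C\lambda^j\qquad(j\ge0)$$
for some $C>0$ and $\lambda\in(0,1)$. Its *codimension* is the smaller of $\dim E^s$ and $\dim E^u$.

**Infranilmanifolds.** We use the conventions of [FG]. An infranilmanifold $M$ is a closed manifold that comes with a covering $\pi\colon H\to M$. Here $H$ is a simply connected nilpotent Lie group, with a right-invariant metric that descends to $M$. An *Anosov automorphism* of $M$ is a diffeomorphism covered by an automorphism $\widetilde L$ of $H$ such that $D_e\widetilde L$ has no eigenvalue of modulus one.

**Gromoll groups.** Let $g$ be a compactly supported diffeomorphism of $\mathbb R^{n-1}$. Embed a disc containing its support in $S^{n-1}$, and extend $g$ by the identity. Gluing two $n$-discs by the resulting map gives a homotopy sphere $\Sigma_g$. The group $\Gamma^n_k$ consists of the spheres $\Sigma_g$ for which $g$ preserves the first $k-1$ coordinates:
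$$g(u,y)=(u,g_u(y)),\qquad u\in\mathbb R^{k-1},\quad y\in\mathbb R^{n-k}.\tag{1}$$
This is the usual definition ([Gr]; see [CS, §§1, 2.1]), and it is the form used in the proof in [FG]. That paper first introduces the groups through diffeomorphisms of $S^{n-1}$. The appendix checks directly that Theorem 1 covers that definition too.

Remove a smooth closed ball from $M$ and glue it back by a copy of $g$, placed in a disc of its boundary and extended by the identity. By the definition of connected sum, the result is $M\#(\pm\Sigma_g)$. The sign depends only on orientation conventions. It plays no role, because $\Sigma_{g^{-1}}=-\Sigma_g$ and $g^{-1}$ also has the form (1).

**A criterion for hyperbolicity.** Let $F\colon X\to X'$ be a linear isomorphism of Euclidean spaces that maps a subspace $E$ onto a subspace $E'$. Write $\overline F\colon X/E\to X'/E'$ for the induced map, and put
$$\nu(F)=\max\bigl\{\|F^{-1}|_{E'}\|,\ \|\overline F\|\bigr\}.$$
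Then $\nu(F_1F_2)\le\nu(F_1)\nu(F_2)$ and $\nu(F)\le\max\{\|F\|,\|F^{-1}\|\}$.

The next lemma is the linear case of the standard graph transform argument [HPS].

**Lemma 2.** *Let $f$ be a diffeomorphism of a closed Riemannian manifold $N$ that preserves a continuous subbundle $E\subset TN$. Then $f$ is Anosov with unstable bundle $E$ if and only if there are $C\ge1$ and $\lambda\in(0,1)$ such that $\nu(D_zf^j)\le C\lambda^j$ for all $z\in N$ and $j\ge0$.*

*Proof.* If $f$ is Anosov with $E^u=E$, then $E^s\to TN/E$ is a bundle isomorphism that commutes with $Df$. This gives the bound.

Conversely, on $TN=E^\perp\oplus E$ write $Df(v,w)=(av,\,cv+bw)$, where $a,b,c$ are bundle maps covering $f$. By assumption, $\|a^j\|$ and $\|b^{-j}\|$ are at most $C\lambda^j$. So the series
$$\sigma=-\sum_{j\ge0}b^{-j-1}c\,a^j$$
converges uniformly to a continuous bundle map $E^\perp\to E$ covering the identity. It satisfies $\sigma a=c+b\sigma$, and hence $Df^j(v,\sigma v)=(a^jv,\sigma a^jv)$. The graph of $\sigma$ is therefore an invariant, exponentially contracted complement to $E$. ∎

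## 3. Proof of Theorem 1

### Step 1. A linear chart of any size

Put $m=n-k$. Split the Lie algebra of $H$ into its stable and unstable subspaces, $\mathfrak h^s\oplus\mathfrak h^u$. After replacing $L$ by $L^2$ or $L^{-2}$, we can choose linear coordinates $\mathfrak h^s=\mathbb R^k$ and $\mathfrak h^u=\mathbb R^m$ in which $D_e\widetilde L$ is
$$\Lambda(x,y)=(Ax,By),\qquad \|A\|<1,\quad\|B^{-1}\|<1,\quad\det A>0,\quad\det B>0.$$

Define $\chi\colon\mathbb R^k\times\mathbb R^m\to M$ by $\chi(x,y)=\pi(\exp y\cdot\exp x)$. Then $L\chi=\chi\Lambda$.

In a right-invariant frame, $D\widetilde L$ is the constant matrix $\Lambda$. Hence $E^u$ lifts to the right-invariant distribution determined by $\mathfrak h^u$. The space $\mathfrak h^u$ is a subalgebra, since it consists of the vectors $v$ with $\Lambda^{-j}v\to0$. So this distribution is tangent to the cosets $\exp(\mathfrak h^u)h$, and $D\chi$ maps $\ker dx=0\times\mathbb R^m$ into $E^u$.

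The derivative $D_0\chi$ is invertible. So $\chi$ embeds some box $\{|x|\le\delta,\ |y|\le\delta\}$, and $\|(D\chi)^{\pm1}\|\le\kappa$ on this box for some $\kappa\ge1$. For any $R>0$, the map $z\mapsto\chi(\delta z/R)$ identifies
$$V=\{|x|<R,\ |y|<R\}$$
with an open subset of $M$. This chart has three properties:

- **(i)** $Lz=\Lambda z$ whenever $z$ and $\Lambda z$ lie in $V$.
- **(ii)** $E^u=\ker dx$ on $V$.
- **(iii)** On $V$, the Riemannian norm is within a factor $\kappa$ of a constant multiple of the Euclidean norm.

The constant $\kappa$ does not depend on $R$. We choose $R$ at the end of Step 2.

### Step 2. The model and the constants

Represent $\Sigma$ by a diffeomorphism $g$ as in (1). Regard $\mathbb R^{k-1}$ as $S^{k-1}\setminus\{\infty\}$, and put $g_\infty=\mathrm{id}$. This also makes sense for $k=1$.

Since $\det A$ and $\det B$ are positive, there is a smooth path $\Lambda_t=A_t\times B_t$, $0\le t\le1$, of invertible linear maps from the identity to $\Lambda$. On $\{x\ne0\}$ define
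$$G(x,y)=\bigl(x,g_{x/|x|}(y)\bigr),\qquad G_t=\Lambda_t^{-1}G\Lambda_t.$$
Each $G_t$ is a diffeomorphism that preserves the coordinate $x$. By compactness there is $r>0$ such that every $G_t$ is the identity where $|y|\ge r$.

The closed sets $\{|x|\le1\}$ and $\{|Ax|\ge1\}$ are disjoint. Choose a smooth function $\tau\colon\mathbb R^k\to[0,1]$ that equals $0$ near the first and $1$ near the second. Put
$$Q(x,y)=G_{\tau(x)}(x,y).$$
This is a diffeomorphism of $\{x\neq0\}$, with inverse $(x,y)\mapsto G_{\tau(x)}^{-1}(x,y)$. It preserves $x$ and is the identity where $|y|\ge r$. Hence it maps the shell
$$W=\{|Ax|<1\le|x|,\ |y|\le r\}$$
onto itself. The inner and outer walls of this shell are
$$S=\{|x|=1,\ |y|\le r\},\qquad S'=\{|Ax|=1,\ |y|\le r\}.$$
The closure $\overline W=W\cup S'$ is compact. From $\|A\|<1$ and $\|B^{-1}\|<1$ we get
$$\Lambda^{-1}S\subset S',\qquad \Lambda^jW\cap W=\varnothing\quad(j\ge1).\tag{2}$$

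Let $C$ and $\lambda$ be the constants of Lemma 2 for $L$ and $E^u$. Choose three further constants, in this order:

- $K=\kappa^2\max_{z\in\overline W}\max\{\|D_zQ\|,\|(D_zQ)^{-1}\|\}\ge1$, computed with Euclidean norms;
- an integer $\ell\ge1$ such that $KC^2\lambda^\ell\le\frac12$;
- $R>r+1$ so large that $V$ contains $\Lambda^j\overline W$ for $0\le j\le\ell$.

From now on we regard $V$ as a subset of $M$. By (ii), $DQ$ preserves $E^u$. The constant multiple in (iii) cancels in operator norms, so in the metric of $M$ we have
$$\nu(D_zQ)\le K\qquad(z\in W).\tag{3}$$

### Step 3. The manifold

Round the corners of $\{|x|\le1,\ |y|\le r+1\}$ to obtain a smooth closed ball $\Delta\subset V$ with $S\subset\partial\Delta$. Form $N$ by gluing $M\setminus\operatorname{int}\Delta$ to $\Delta$, using $z\mapsto G(z)$ on $S$ and the identity on the rest of $\partial\Delta$. The gluing map is a copy of $g$ extended by the identity. So $N\cong M\#\Sigma$, after replacing $g$ by $g^{-1}$ at the outset if the sign requires it.

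We identify $N$ with $M$ *as a set*, regarding the points of the seam as points of $M\setminus\operatorname{int}\Delta$. The smooth structure of $N$ is then given by the charts of $M\setminus S$ and one further chart,
$$\psi\colon V\to V,\qquad \psi(x,y)=\begin{cases}(x,y)&\text{if }|x|<1,\\ G(x,y)&\text{if }|x|\ge1.\end{cases}$$
The transition map $\psi|_{V\setminus S}$ is a diffeomorphism that preserves $x$. By (ii), the bundle $E^u|_{M\setminus S}$ therefore extends to a continuous subbundle $E\subset TN$, equal to $\ker dx$ in the chart $\psi$.

### Step 4. The diffeomorphism

Let $P$ be the bijection of the set $M$ that equals $Q$ on $W$ and the identity elsewhere. Define
$$\boxed{\,f=L\circ P.\,}$$

We claim that $f$ is a diffeomorphism of $N$ that preserves $E$. Since $f$ is a bijection, it suffices to check this locally. Note first that $f^{-1}(S)\subset S'$, by (i), (2) and the fact that $P$ fixes $S'$ pointwise.

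*Away from $S\cup S'$.* Both the point and its image lie in $M\setminus S$. Locally $P$ is either the identity or $Q$, so $f$ is either $L$ or $LQ$.

*Near $S$.* Here $\tau=0$, so $P=\psi$, and the image misses $S$. In the chart $\psi$ on the source, the map is
$$f\circ\psi^{-1}=L.$$

*Near $S'$.* Here $\tau=1$ and the source misses $S$. We use the chart $\psi$ on the target. If $|Ax|<1$, then $f=\Lambda G_1=G\Lambda$, and $\psi$ is the identity at the image point. If $|Ax|\ge1$, then $f=\Lambda$, and $\psi=G$ at the image point. In both cases
$$\psi\circ f=G\Lambda.$$

Each of these local expressions is a local diffeomorphism that preserves the distribution. This proves the claim.

### Step 5. Hyperbolicity

Let $w\in W$. Then $Qw\in W$, so (i), (2) and the choice of $R$ give, by induction,
$$f^j(w)=\Lambda^j(Qw)\notin W\qquad(1\le j\le\ell).$$
Thus at most one of any $\ell$ consecutive points of an $f$-orbit lies in $W$.

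Let $Z\subset N$ be the set of points whose full orbit avoids $S\cup S'$. This set is invariant. It is dense because its complement has measure zero. Along $Z$ we may compute in the charts and the metric of $M$. For $z\in Z$, the derivative $D_zf^\ell$ is either $DL^\ell$ or
$$DL^{\ell-i}\circ DQ\circ DL^i\quad\text{for some }0\le i<\ell,$$
with $DQ$ taken at a point of $W$. In both cases, (3) gives
$$\nu(D_zf^\ell)\le KC^2\lambda^\ell\le\tfrac12.$$
Hence $\nu(D_zf^{q\ell})\le2^{-q}$ for all $z\in Z$ and $q\ge0$.

Now fix any smooth Riemannian metric on $N$. Off $S$, it is within a bounded factor of the metric of $M$, because both metrics are continuous on each of the two compact pieces from which $N$ was glued. So in the new metric there is a constant $C'$ such that
$$\nu(D_zf^{q\ell})\le C'2^{-q}\qquad(q\ge0)$$
for all $z\in Z$. By continuity, the same holds for all $z\in N$. Writing $j=q\ell+i$ with $0\le i<\ell$, we obtain a constant $C''$ such that
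$$\nu(D_zf^j)\le C''2^{-j/\ell}\qquad(z\in N,\ j\ge0).$$

By Lemma 2, $f$ is an Anosov diffeomorphism of $N\cong M\#\Sigma$ with unstable bundle $E$. Its stable bundle has dimension $n-m=k$. This proves Theorem 1. Since $\Gamma^n_{k+1}\subseteq\Gamma^n_k$, it also proves the Farrell–Gogolev theorem. ∎

## Appendix. The other definition of the Gromoll groups

In [FG, §2.2], $\Gamma^n_{k+1}$ is introduced as the set of spheres $D^n\cup_\phi D^n$, where $\phi$ is an orientation-preserving diffeomorphism of $S^{n-1}\subset\mathbb R^k\times\mathbb R^m$ that preserves $x\in\mathbb R^k$. The equivalence with the usual definition is classical [ABK] and is quoted in [FG, §2.3]. For completeness, we show directly that every such $\phi$ is isotopic to a diffeomorphism of the form (1), which is all that we need.

On $\{x\ne0\}\subset S^{n-1}$ use the coordinates $\theta=x/|x|$ and $y$, where $|y|<1$. Then $\phi(\theta,y)=(\theta,\phi_\theta(y))$ with $|\phi_\theta(y)|=|y|$. As $s$ goes from $1$ to $0$, the maps $y\mapsto s^{-1}\phi_\theta(sy)$ deform $\phi_\theta$ smoothly to $D_0\phi_\theta\in SO(m)$.

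Let $D\subset S^{k-1}$ be an open disc containing the hemisphere $\{\theta_k\le0\}$. Over $D$, the map $\theta\mapsto D_0\phi_\theta$ is null-homotopic. So there is a smooth family $h^t_\theta$, for $\theta\in D$ and $0\le t\le1$, of norm-preserving diffeomorphisms with $h^0_\theta=\mathrm{id}$ and $h^1_\theta=\phi_\theta$.

Choose a smooth function $\beta=\beta(\theta,|y|^2)$ with values in $[0,1]$. We require that it has compact support in $D\times\{|y|<1\}$ and equals $1$ near $Y=\{y=0,\ x_k\le0\}$. Put
$$\eta(\theta,y)=\bigl(\theta,h^\beta_\theta(y)\bigr),$$
and extend $\eta$ by the identity. This diffeomorphism of $S^{n-1}$ is isotopic to the identity, preserves $x$, and equals $\phi$ near $Y$.

Hence $\eta^{-1}\phi$ is isotopic to $\phi$, preserves $u=(x_1,\dots,x_{k-1})$, and has compact support in
$$S^{n-1}\setminus Y\cong\{|u|<1\}\times(S^m\setminus\{\text{point}\})\cong\mathbb R^{k-1}\times\mathbb R^m.$$
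It therefore has the form (1).
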